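\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{An improved global sup-norm bound for Siegel cusp forms of degree 2}
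\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, under the Generalized Riemann Hypothesis, an $L^2$-normalized cuspidal Hecke eigenform $F$ of weight $k$ for $\Sp_4(\Z)$ satisfies $\|(\det Y)^{k/2}F\|_\infty\ll_\eps k^{9/8+\eps}$. This improves the exponent $5/4$ of Comtat, Marzec-Ballesteros and Saha. We also prove the new bound unconditionally for almost all eigenforms of each large weight. Both results rest on a count of integral symplectic similitudes near a maximal compact subgroup, which we obtain from a Pfaffian parametrization and two applications of Poisson summation.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Iwaniec and Sarnak \cite{IS}, much effort has gone into finding how large an $L^2$-normalized Hecke eigenform can be. For holomorphic cusp forms $f$ of weight $k$ on $\SL_2(\Z)$ the global question has a complete answer: Xia \cite{Xia} deduced from the Fourier expansion and Deligne's bound that $\|y^{k/2}f\|_\infty=k^{1/4+o(1)}\|f\|_2$.

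We study the same question in degree 2. Let $\Gamma=\Sp_4(\Z)$, let $\cF$ be Siegel's fundamental domain for $\Gamma$, and let $S_k(\Gamma)$ be the space of Siegel cusp forms of weight $k$. Its dimension is $\asymp k^3$ for large $k$. For $F\in S_k(\Gamma)$ and $Z=X+iY$, put
$$\Phi_F(Z)=(\det Y)^{k/2}|F(Z)|,\qquad \|F\|_2^2=\int_\cF\Phi_F(Z)^2\,\frac{dX\,dY}{(\det Y)^3}.$$
For Hecke eigenforms it is conjectured \cite{DK} that
\begin{equation}\label{e:conj}
\|\Phi_F\|_\infty\ll_\eps k^{3/4+\eps}\|F\|_2 .
\end{equation}
Blomer \cite{Blomer} proved this for Saito--Kurokawa lifts under the Lindel\"of hypothesis. The Bergman kernel gives the exponent $9/4$ for all cusp forms, by work of Das and Krishna \cite{DK} (see also \cite{Das}).

To our knowledge, the best bound for non-lifts is due to Comtat, Marzec-Ballesteros and Saha \cite{CMS}. Write $F(Z)=\sum_{T}a(F,T)e^{2\pi i\tr(TZ)}$, where $T$ runs over the positive definite half-integral matrices. Starting from the Bessel period formula of Furusawa and Morimoto \cite{FM}, they showed \cite[Corollary 1.2]{CMS} that under the Generalized Riemann Hypothesis (GRH), every eigenform that is not a Saito--Kurokawa lift satisfies
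\begin{equation}\label{e:CMS}
\frac{|a(F,T)|}{\|F\|_2}\ll_\eps\frac{k^{1/4+\eps}(4\pi)^k}{\Gamma(k)}(\det T)^{\frac{k-1}2+\eps}.
\end{equation}
(We have dropped a saving in the content of $T$.) From this they deduced $\|\Phi_F\|_\infty\ll_\eps k^{5/4+\eps}\|F\|_2$, and they suggested that a different treatment of the bulk of $\cF$ might lead to a smaller exponent. Our first theorem confirms this.

\begin{theorem}\label{t:GRH}
Assume GRH. Let $F\in S_k(\Gamma)$ be a Hecke eigenform that is not a Saito--Kurokawa lift. Then
$$\|\Phi_F\|_\infty\ll_\eps k^{\frac98+\eps}\|F\|_2 .$$
More precisely, for $Z\in\cF$ we have
$$\Phi_F(Z)\ll_\eps k^\eps\Big(k^{\frac34}+\min\Big\{k^{\frac98},\frac{k^{5/4}}{\det Y}\Big\}\Big)\|F\|_2 .$$
\end{theorem}

Besides the $L$-functions behind \eqref{e:CMS}, we need GRH only for $L(s,\Pi\times\Pi)$, where $\Pi$ is the transfer of $F$ to $\GL_4$. The hypothesis can be removed altogether at the cost of a small exceptional set.

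\begin{theorem}\label{t:almostall}
For every $\eps>0$ there is $\eta>0$ with the following property. In any orthonormal Hecke eigenbasis of $S_k(\Gamma)$, all but $O_\eps(k^{3-\eta})$ members $F$ satisfy $\|\Phi_F\|_\infty\le k^{\frac98+\eps}$.
\end{theorem}

Both theorems depend on the following unconditional estimate. Here $\lambda_F(p)$ is the $p$-th coefficient of the spinor $L$-function of $F$, in the analytic normalization.

\begin{theorem}\label{t:amp}
Let $r$ be a positive integer and put $P=(k^{1/4}/\log k)^{3/r}$. Let $F\in S_k(\Gamma)$ be any Hecke eigenform, and let $Z\in\cF$ satisfy $\det Y\le k^{1/2}(\log k)^{-4}$. Then
$$\Phi_F(Z)\,\Big(\frac1P\sum_{P<p\le2P}|\lambda_F(p)|\Big)^r\ll_{r,\eps}k^{\frac98+\eps}\|F\|_2 .$$
\end{theorem}

For Saito--Kurokawa lifts $\lambda_F(p)\asymp p^{1/2}$, so Theorem \ref{t:amp} gives Blomer's exponent $3/4$ in this region without any hypothesis.

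We do not prove \eqref{e:conj}, and we do not remove GRH for every single form. There is an obstacle in each direction. The count behind Theorem \ref{t:amp} has the size predicted by the volume, so we expect that any further progress by amplification must detect cancellation between Hecke translates. Next, the formula of \cite{FM} for $a(F,1_2)$ gives, for a non-lift of even weight with associated representation $\pi$,
$$\frac{\|\Phi_F\|_\infty^2}{\|F\|_2^2}\gg k^{3/2}\,\frac{L(1/2,\pi)L(1/2,\pi\otimes\chi_{-4})}{L(1,\pi,\mathrm{Ad})}.$$
The convexity bound for the numerator is $k^{1+\eps}$. So an unconditional exponent below $5/4$ for all eigenforms would contain a subconvex bound in the weight aspect.

Let us describe the proof. We use the amplification method of \cite{IS}, which was applied to $\Sp_4$ on compact sets by Blomer and Pohl \cite{BP} for Maass forms and by Das and Krishna \cite{DK} for holomorphic forms. One has to count the integral matrices of similitude about $L^2$ that move $Z$ by at most about $k^{-1/2}$. The volume of this region is about $L^8k^{-3}$, and amplification can afford $L^4$ matrices. So the natural limit is $L=k^{3/4}$. Proposition \ref{p:matrices} reaches this limit, uniformly far into the cusp, for matrices of large trace. This is the main new input.

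To prove it, we view the $4\times4$ matrices as the even Clifford algebra of a five-dimensional space. A similitude of non-zero trace is then determined by an integer $a$ and a bivector $B$ whose Pfaffian is divisible by $a$. These are the classical coordinates on the variety of pure spinors. We majorize the congruence by a function that is its own Fourier transform modulo $a$. This is an elementary counterpart of the Fourier transforms of Braverman and Kazhdan \cite{BK} (see also \cite{GL}). Two Poisson summations then lead to a much shorter count of the same kind, somewhat as in Huang's work on rational points near hypersurfaces \cite{Huang}. The matrices of small trace are removed by adding vector-valued forms of nearby weights to the pre-trace formula. Higher in the cusp we use the Fourier expansion, following \cite{Blomer} and \cite{CMS}.

\subsection*{Notation}
Implied constants may depend on $\eps$, on $r$, and on implied constants that occur in the hypotheses. The value of $\eps>0$ may change from line to line, $p$ is a prime, and $|\cdot|$ is the Euclidean norm. We always assume that $k$ is large.

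Let $J=\mat{0}{1_2}{-1_2}{0}$, $G=\Sp_4(\R)$ and $K=G\cap\mathrm{O}(4)$. Let $S(\ell)$ be the set of $\gamma\in M_4(\Z)$ with ${}^t\gamma J\gamma=\ell J$. For $\gamma\in S(\ell)$ we put $\underline\gamma=\ell^{-1/2}\gamma\in G$. For $h\in M_4(\R)$ we put $h^\pm=\frac12(h\pm JhJ^{-1})$. If $h\in G$, then the Cartan decomposition shows that $|h|^2=4+2|h^-|^2$.

Given $Z=X+iY$, we write
$$Y=A\,{}^t\!A,\qquad A=\mat{1}{0}{u}{1}\mat{\sqrt{y_1}}{0}{0}{\sqrt{y_2}},\qquad g_Z=\mat{1_2}{X}{0}{1_2}\mat{A}{0}{0}{{}^t\!A^{-1}}.$$
Thus $\det Y=y_1y_2$. We call $Z$ \emph{reduced} if $X,u\ll1$ and $1\ll y_1\ll y_2$. Every point of $\cF$ is reduced.

\section{Lattice point calculations}

This section makes no use of modular forms. Its main results are Propositions \ref{p:pfaffian} and \ref{p:matrices}.

\subsection{Basic facts and definitions}

\subsubsection{Bivectors}
Let $E$ be a Euclidean space with orthonormal basis $f_1,\dots,f_5$, and let $\theta$ be the involution $f_i\mapsto f_{6-i}$. Its eigenspaces $E_+$ and $E_-$ have dimensions 3 and 2. We give $\wedge^2E$ the orthonormal basis $f_i\wedge f_j$ ($i<j$), and we write $x_i$ and $B_{ij}$ for the coordinates of $x\in E$ and $B\in\wedge^2E$. On both spaces, a superscript $\pm$ denotes projection to the $\pm1$-eigenspace of $\theta$. The eigenspaces in $\wedge^2E$ have dimensions 4 and 6. We write $B^+=B'+B''$ with $B'\in\wedge^2E_+$ and $B''\in\wedge^2E_-$. From the definitions,
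\begin{gather}
B_{15},\ B_{24},\ B_{12}+B_{45},\ B_{13}+B_{35},\ B_{14}+B_{25},\ B_{23}+B_{34}\ \ll\ |B^-|,\label{e:minus}\\
B_{34},\ B_{35},\ B_{25}+B_{45}\ \ll\ |B'|+|B^-|,\qquad B_{25}-B_{45}\ \ll\ |B''|+|B^-|.\label{e:plus}
\end{gather}

The Hodge star identifies $\wedge^4E$ with $E$, and it commutes with $\theta$ because $\det\theta=1$. The Pfaffian $\Pf B=\frac12B\wedge B$ satisfies
\begin{equation}\label{e:pf}
(\Pf B)^+=B'\wedge B''+\Pf(B^-),\qquad(\Pf B)^-=B^+\wedge B^-.
\end{equation}

Let $\cL\subset E$ be a lattice. Every $B\in\wedge^2\cL$ equals $b_1e_1\wedge e_2+b_2e_3\wedge e_4$ in a suitable basis $e_1,\dots,e_5$ of $\cL$, with non-negative integers $b_1\mid b_2$. We call $b_1,b_2$ the \emph{elementary divisors} of $B$. We have $\Pf B\in a\wedge^4\cL$ if and only if $a\mid b_1b_2$.

\subsubsection{Lattices of type $(s,t)$}
Let $1\ll t\ll s$, and put $(d_1,\dots,d_5)=(s^{-1},t^{-1},1,t,s)$. We say that $\cL$ has \emph{type $(s,t)$} if $\cL$ or $\theta\cL$ has a basis
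$$e_i\in d_if_i+\operatorname{span}(f_1,\dots,f_{i-1}),\qquad 1\le i\le5 .$$
Then $\cL$ has covolume 1, its non-zero vectors have length $\gg1/s$, and its dual $\cL^*$ also has type $(s,t)$. All regions in which we count are stable under $\theta$. So when counting in a single lattice, we may assume that $\cL$ itself has such a basis.

We then count by choosing coordinates one at a time. For $x\in\cL$, once the $x_j$ with $j>i$ are chosen, $x_i$ lies in a fixed coset of $d_i\Z$. Likewise, for $B\in\wedge^2\cL$ we choose the coordinates in the order
$$45,\ 35,\ 25,\ 34,\ 15,\ 24,\ 23,\ 14,\ 13,\ 12,$$
and each $B_{ij}$ lies in a coset of $d_id_j\Z$ fixed by the earlier choices.

\begin{lemma}\label{l:easy}
Let $R$ be large, and let $\cL$ have type $(s,t)$ with $s\le R/\log R$.
\begin{enumerate}
\item For each $x\in E_+$ there are $O(1)$ vectors $v\in\cL$ with $|v^+-x|\ll1$ and $|v^-|\ll1/R$. Every non-zero $v\in\cL$ with $|v^-|\ll1/R$ has $|v|\gg1$.
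\item Let $1\ll H_1,H_2\ll R$. The number of $B\in\wedge^2\cL$ with $|B'|\ll H_1$, $|B''|\ll H_2$ and $|B^-|\ll1/R$ is $O(RH_1^2\min\{H_1,H_2\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are $O(1)$ choices for $v_5,v_4,v_3$. These confine $v_2,v_1$ to intervals of length $O(1/R)$, while $d_1,d_2\gg1/R$. For the second claim, if $(v_3,v_4,v_5)\neq0$ then $|v|\gg1$. Otherwise $|v^-|=|v|/\sqrt2\gg1/s\ge(\log R)/R$, which is impossible.

(2) We use \eqref{e:minus} and \eqref{e:plus}. There are $O(1+R/st)$ choices for $B_{45}$, then $O(H_1)$ for each of $B_{35}$ and $B_{34}$, and $O(\min\{H_1,H_2\})$ for $B_{25}$. The other six coordinates are then confined to intervals of length $O(1/R)$. This leaves $O(1+st/R)$ choices for $B_{12}$ and $O(1)$ for the rest. Finally, $(1+R/st)(1+st/R)\ll R$, because $1\ll st\ll R^2$.
\end{proof}

\subsection{Main results}
For the rest of this section, $R$ is a large parameter.

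\begin{proposition}\label{p:pfaffian}
Let $\cL$ have type $(s,t)$ with $s\le R/\log R$. The number of pairs $(a,B)\in\Z_{>0}\times\wedge^2\cL$ with
$$a\asymp R^3,\qquad|B^+|\ll R^3,\qquad|B^-|\ll R,\qquad\Pf B\in a\wedge^4\cL$$
is $O(R^{12+\eps})$.
\end{proposition}

\begin{proposition}\label{p:matrices}
Let $Z$ be reduced with $\det Y\le(R/\log R)^2$. The number of $\gamma\in\bigcup_{\ell\asymp R^6}S(\ell)$ with
$$|(g_Z^{-1}\underline\gamma g_Z)^-|\le R^{-2}\qquad\text{and}\qquad|\tr\underline\gamma|\ge2$$
is $O(R^{12+\eps})$.
\end{proposition}

\subsection{Proof of Proposition \ref{p:pfaffian}}

\subsubsection{A self-dual majorant}
Put $\psi(x)=\exp(2\pi ix)$. For a function $f$ on $\wedge^2\cL$ that is periodic modulo $m$, put
$$\hat f(C)=\sum_{B\bmod m}f(B)\psi(\langle B,C\rangle/m),\qquad C\in\wedge^2\cL^*.$$
A function of the elementary divisors is defined on both $\wedge^2\cL$ and $\wedge^2\cL^*$. We denote the elementary divisors of $C$ by $c_1,c_2$.

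\begin{lemma}\label{l:beta}
For each integer $a\ge1$ there is a function $\beta_a\ge0$ of the elementary divisors, periodic modulo $a$, such that $\hat\beta_a=a^5\beta_a$ and
$$\mathbf 1_{a\mid b_1b_2}\ll\beta_a(B)\ll a^\eps\sum_{\substack{q\mid(a,b_1)\\ qa\mid b_1b_2}}q^2 .$$
\end{lemma}

\begin{proof}
In this proof, a function evaluated at a non-integral bivector is understood to be zero. Put
\begin{equation}\label{e:kappa}
\kappa_m(B)=(m,b_1)^2(m,b_2)^2=m^{-6}\sum_{x,y\in\cL^*/m\cL^*}\psi(\langle B,x\wedge y\rangle/m).
\end{equation}
For $n\ge1$ define $\sigma_{p^n}=p^{-2n}(\kappa_{p^n}-\kappa_{p^{n-1}})$, and put $\sigma_m=\prod_{p^n\|m}\sigma_{p^n}$. Then
\begin{equation}\label{e:sigma}
\sigma_{p^n}(B)=\begin{cases}0&\text{if }p^n\nmid b_2,\\(1-p^{-2})(p^n,b_1)^2&\text{if }p^n\mid b_2,\ p^n\nmid b_1,\\(1-p^{-4})p^{2n}&\text{if }p^n\mid b_1 .\end{cases}
\end{equation}
In particular $\sigma_m(B)\asymp(m,b_1)^2\mathbf 1_{m\mid b_2}$.

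We claim that $\hat\sigma_m=m^5\sigma_m$. By the Chinese remainder theorem we may assume that $m=p^n$. Let $\nu_n(C)$ be the number of pairs $x,y\bmod p^n$ with $x\wedge y\equiv C\pmod{p^n}$, and put $\nu_n'(C)=\nu_n(C)-p^6\nu_{n-1}(C/p)$. By \eqref{e:kappa} we have $\hat\sigma_{p^n}=p^{2n}\nu'_n$. So we must show that $\nu'_n=p^{3n}\sigma_{p^n}$.

Let $N_n(C)$ be the number of $x\bmod p^n$ with $p\nmid x$ and $x\wedge C\equiv0\pmod{p^n}$. Each such $x$ admits exactly $p^n$ values of $y$, and the other $x$ with $p\nmid x$ admit none. Hence
\begin{equation}\label{e:rec}
\nu_n(C)=p^5\nu_{n-1}(C/p)+p^nN_n(C).
\end{equation}
There are three cases.
\begin{itemize}
\item If $p\nmid C$, then $N_n(C)=(1-p^{-2})p^{2n}\mathbf 1_{p^n\mid c_2}$, and $\nu'_n(C)=p^nN_n(C)$. This agrees with \eqref{e:sigma}.
\item If $p\mid C$ and $n=1$, then $\nu_1'(C)=p^5+p(p^5-1)-p^6=p^5(1-p^{-4})$. This also agrees with \eqref{e:sigma}.
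\item If $p\mid C$ and $n\ge2$, then $N_n(C)=p^5N_{n-1}(C/p)$. Applying \eqref{e:rec} to $\nu_n(C)$ and to $\nu_{n-1}(C/p)$ gives $\nu'_n(C)=p^5\nu'_{n-1}(C/p)$. Since $\sigma_{p^n}(C)=p^2\sigma_{p^{n-1}}(C/p)$, the claim follows by induction.
\end{itemize}

Now define $\beta_a(B)=\sum_{d^2m=a}\sigma_m(B/d)$. The transform modulo $a$ of the term indexed by $d$ is $d^{10}\hat\sigma_m(C/d)=a^5\sigma_m(C/d)$. Hence $\hat\beta_a=a^5\beta_a$.

Suppose that $a\mid b_1b_2$, and take the largest $d$ with $d^2\mid a$ and $d\mid b_1$. Checking at each prime and using $b_1\mid b_2$, we find that $m\mid b_2/d$. This proves the lower bound. Conversely, suppose that the term indexed by $d$ is non-zero, and put $q=(m,b_1/d)$. Then the term is at most $q^2$, we have $q\mid(a,b_1)$, and $qa=(dq)(dm)$ divides $b_1b_2$. This proves the upper bound.
\end{proof}

\subsubsection{Sublattices of rank two}
The next lemma will handle the dual terms with vanishing Pfaffian.

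\begin{lemma}\label{l:planes}
Let $\cL$ have type $(s,t)$, and let $Q\ge\max\{2,s^2\}$. The number of sublattices $\cM\subset\cL$ of rank two for which a generator $C$ of $\wedge^2\cM$ satisfies $|C^+|\ll1$ and $|C^-|\ll Q$ is $O(Q^{3+\eps})$.
\end{lemma}

\begin{proof}
Consider the norm $\|x\|^2=|x^+|^2+Q^{-2}|x^-|^2$. In this norm, the square of the covolume of $\cM$ is $|C'|^2+Q^{-2}|C^-|^2+Q^{-4}|C''|^2\ll1$. So $\cM$ has a reduced basis $w,x$ with $\|w\|\asymp1/\alpha$ and $\|x\|\ll\alpha$, where $\alpha$ is a power of 2 with $1\le\alpha\ll Qs$. These bounds remain true if we replace $x$ by $x+nw$ with $0\le n\le\alpha^2$. It is therefore enough to show, for each $\alpha$, that there are $O(\alpha^2Q^{3+\eps})$ pairs $(w,x)\in\cL^2$ with
$$|w|\gg\frac1\alpha,\quad|w^+|\ll\frac1\alpha,\quad|w^-|\ll\frac Q\alpha,\quad|x^+|\ll\alpha,\quad|x^-|\ll\alpha Q,\quad|w^-\wedge x^-|\ll1 .$$

Put $\bar x=(x_5,x_4)$ and $\tilde x=(x_1,x_2)$. Then $|x^+|\asymp|\bar x+\tilde x|+|x_3|$, and we may identify $x^-$ with $(\tilde x-\bar x)/\sqrt2$. The vector $\bar x$ runs through a plane lattice $\bar\cL$ of covolume $st$. Its non-zero vectors have length $\gg t$, and $O(\rho/t+\rho^2/st)$ of them have length at most $\rho$. Choosing coordinates one at a time, we see that
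\begin{equation}\label{e:lifts}
\text{each $\bar w$ gives $O\big((1+s/\alpha)(1+t/\alpha)\big)$ values of $w$, and each $\bar x$ gives $O(\alpha^3st)$ values of $x$.}
\end{equation}

\emph{The case $\bar w\neq0$.} Here $1\ll|\bar w|\ll Q/\alpha$, so $\alpha\ll Q$. Given $w$ and $\bar x$, there are in fact only $O(\alpha^2st)$ values of $x$. For bounded $\alpha$ this is \eqref{e:lifts}. For large $\alpha$ we have $|w^-|\gg1$, so $\tilde x$ lies in the intersection of a disc of radius $O(\alpha)$ with a strip of width $O(1)$. This set is covered by $O(\alpha)$ unit squares. For each of the $O(\alpha)$ values of $x_3$, each square contains $O(st)$ values of $\tilde x$.

Next, $\bar w=-w^-/\sqrt2+O(1/\alpha)$ and $\bar x=-x^-/\sqrt2+O(\alpha)$, so $|\bar w\wedge\bar x|\ll Q$. Write $\bar w=nz$ with $n\ge1$ and $z$ primitive in $\bar\cL$. Then $\bar x$ lies on one of $O(1+Q/nst)$ lines parallel to $z$, and each line contains $O(\alpha Q/|z|)$ possible points. Summing over $n\ll Q/(\alpha|z|)$, we find that the number of pairs $(\bar w,\bar x)$ is
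$$\ll Q^\eps\sum_{0<|z|\ll Q/\alpha}\frac{\alpha Q}{|z|}\Big(\frac Q{\alpha|z|}+\frac Q{st}\Big)\ll Q^\eps\Big(\frac{Q^2}{t^2}+\frac{\alpha Q^2}{st^2}+\frac{Q^3}{s^2t^2}\Big).$$
We must multiply this by $\alpha^2st(1+s/\alpha)(1+t/\alpha)$. The three terms give at most $\alpha^2Q^\eps$ times $s^2Q^2$, $(\alpha+s)Q^2$ and $Q^3$ respectively. Each of these is $O(Q^3)$.

\emph{The case $\bar w=0$.} Here $|w^-|\le|w^+|$, so $|w|\asymp1/\alpha$ and $\alpha\ll s$. If $\alpha$ is bounded, there are $O(Q^2/st)$ values of $\bar x$, and \eqref{e:lifts} gives $O(stQ^2)=O(Q^3)$ pairs.

If $\alpha$ is large, then $w_3=0$ and $|w^-|\asymp1/\alpha$. So $\bar x$ lies in a rectangle with sides $O(\alpha Q)$ and $O(\alpha)$, determined by $w$. This rectangle is covered by $O(\alpha Q/s)$ squares of side $s$, each of which contains $O(s/t)$ points of $\bar\cL$. By \eqref{e:lifts}, the number of pairs is
$$\ll\frac s\alpha\Big(1+\frac t\alpha\Big)\cdot\frac{\alpha Q}t\cdot\alpha^3st=\alpha^2s^2Q(\alpha+t)\ll\alpha^2s^3Q\ll\alpha^2Q^3 .\qedhere$$
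\end{proof}

\subsubsection{Bivectors with a prescribed kernel}
Let $\cL$ be as in Proposition \ref{p:pfaffian}, and put
$$\cS=\{C\in\wedge^2\cL^*:\ |C^+|\ll1,\ |C^-|\ll R^2\}.$$
For non-zero $v\in\cL$, let $q(v)$ be the largest integer dividing $v$ in $\cL$, and put $\cM_v=\cL^*\cap v^\perp$.

\begin{lemma}\label{l:rank4}
We have
$$\sum_{\substack{0\neq v\in\cL\\|v^+|\ll R,\ |v^-|\ll1/R}}q(v)^2\,\#\big(\cS\cap q(v)\wedge^2\cM_v\big)\ll R^{9+\eps}.$$
\end{lemma}

\begin{proof}
Fix $v$ and write $q=q(v)$. By Lemma \ref{l:easy}, $1\ll|v|\ll R$. Choose orthonormal bases $u_1,u_2,u_3$ of $E_+$ and $u_4,u_5$ of $E_-$ such that $v=|v|(u_3\cos\vartheta+u_4\sin\vartheta)$. Then $|\sin\vartheta|=|v^-|/|v|\ll1/R$. With $u_4'=u_4\cos\vartheta-u_3\sin\vartheta$, the vectors $u_1,u_2,u_4',u_5$ form an orthonormal basis of $v^\perp$.

If $C\in\cS\cap\wedge^2v^\perp$, then its coefficients at $u_1\wedge u_2$ and $u_4'\wedge u_5$ are $O(1)$, and its other four coefficients are $O(R^2)$. These conditions define a box of volume $\asymp R^8$.

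The lattice $\cM_v$ has covolume $|v|/q$, so $q\wedge^2\cM_v$ has covolume $q^3|v|^3$. The wedge product $\wedge^2\cM_v\times\wedge^2\cM_v\to\wedge^4\cM_v$ is a perfect pairing. Hence the dual of $q\wedge^2\cM_v$ is the image of $|v|^{-1}\wedge^2\cM_v$ under the Hodge star of $v^\perp$. Up to signs, this star interchanges $u_1\wedge u_2$ with $u_4'\wedge u_5$ and permutes the other four basis vectors. Apply Poisson summation to a majorant of the box whose Fourier transform has compact support. This gives
$$\#(\cS\cap q\wedge^2\cM_v)\ll\frac{R^8}{q^3|v|^3}\,n(v),$$
where $n(v)$ counts the $B\in\wedge^2\cM_v$ whose coefficients at $u_1\wedge u_2$ and $u_4'\wedge u_5$ are $O(|v|)$ and whose other coefficients are $O(|v|R^{-2})$. Every such $B$ satisfies
$$\iota_vB=0,\qquad|B^+|\ll|v|,\qquad|B^-|\ll|v|R^{-2}+|v\sin\vartheta|\ll1/R,$$
where $\iota_v$ denotes contraction with $v$. By a dyadic decomposition, it now suffices to prove that
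\begin{equation}\label{e:short}
\sum_{\substack{|v|\asymp H\\|v^-|\ll1/R}}\frac{n(v)}{q(v)}\ll RH^3\qquad\text{for }1\ll H\ll R .
\end{equation}
We choose $B$ first, and apply Lemma \ref{l:easy}(2) to $\cL^*$ and Lemma \ref{l:easy}(1) to $\cL$.
\begin{itemize}
\item Suppose that $\Pf B\neq0$. There are $O(RH^3)$ such $B$. The kernel of $B$ is a line, and the sum of $1/q(v)$ over the $v$ on this line with $|v|\asymp H$ is $O(1)$.
\item Suppose that $\Pf B=0$ and $|B'|\le1$. There are $O(R)$ such $B$, and $O(H^3)$ vectors $v$ altogether.
\item Suppose that $\Pf B=0$ and $|B'|>1$. By \eqref{e:pf}, $|B'||B''|=|\Pf(B^-)|\ll1$. So $|B''|\ll1$, and there are $O(RH^2)$ such $B$. The $E_+$-component of $\iota_vB=0$ reads $\iota_{v^+}B'=-\iota_{v^-}B^-=O(1)$. Thus $v^+$ lies within distance $O(1)$ of the kernel of $B'$ in $E_+$, which is a line. This leaves $O(H)$ vectors $v$.
\end{itemize}
Each case contributes $O(RH^3)$, which proves \eqref{e:short}.
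\end{proof}

\subsubsection{Completion of the proof}
Let $f\ge0$ be a Schwartz function on $\wedge^2E$ that is at least 1 on a large fixed ball and has compactly supported Fourier transform. By Lemma \ref{l:beta} and Poisson summation modulo $a$, the number in Proposition \ref{p:pfaffian} is
\begin{equation}\label{e:poisson}
\ll\sum_{a\asymp R^3}\sum_{B\in\wedge^2\cL}\beta_a(B)f\Big(\frac{B^+}{R^3}+\frac{B^-}R\Big)\ll\sum_{a\asymp R^3}\frac{R^{18}}{a^{10}}\sum_{C\in\cS}|\hat\beta_a(C)|\ll R^3\sum_{a\asymp R^3}\sum_{C\in\cS}\beta_a(C).
\end{equation}
We show that the last double sum is $O(R^{9+\eps})$.

The term $C=0$ contributes $\ll\sum_aa^{2+\eps}\ll R^{9+\eps}$.

Next suppose that $C\neq0$ and $\Pf C=0$. Then
$$\sum_a\beta_a(C)\ll R^\eps\sum_{q\mid c_1}q^2\,\frac{R^3}q=R^{3+\eps}\sum_{q\mid c_1}q .$$
The last sum is the number of sublattices $\cM\subset\cL^*$ of rank two with $\wedge^2\cM=\Z C$. By Lemma \ref{l:planes} with $Q=R^2$, these $C$ contribute $O(R^{9+\eps})$.

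Finally suppose that $\Pf C\ne0$. Write $\Pf C=c_1c_2v_0$ with $v_0$ primitive in $\wedge^4\cL^*=\cL$. Then $C\in c_1\wedge^2\cM_{v_0}$. By \eqref{e:pf}, we have $|(\Pf C)^+|\ll R^4$ and $|(\Pf C)^-|\ll R^2$. In particular $c_1c_2\ll R^5$, so $\beta_a(C)\neq0$ for only $O(R^\eps)$ values of $a$. If $q\mid c_1$ and $qa\mid c_1c_2$, then $v=qv_0$ satisfies $|v^\pm|\le|(\Pf C)^\pm|/a$. Hence $|v^+|\ll R$, $|v^-|\ll1/R$ and $C\in q\wedge^2\cM_v$. By Lemmas \ref{l:beta} and \ref{l:rank4}, these $C$ also contribute $O(R^{9+\eps})$.

So \eqref{e:poisson} is $O(R^{12+\eps})$, as required. \qed

\subsection{Proof of Proposition \ref{p:matrices}}
Let $x^*=J^{-1}\,{}^tx\,J$, and let $E$ be the space of $x\in M_4(\R)$ with $x^*=x$ and $\tr x=0$. It has the basis
$$f_1=\mat{0}{j}{0}{0},\quad f_2=\mat{n}{0}{0}{{}^tn},\quad f_3=\diag(1,-1,1,-1),\quad f_4={}^tf_2,\quad f_5={}^tf_1,$$
where $j=\mat01{-1}0$ and $n=\mat0010$. We declare this basis to be orthonormal, and we let $\cL_0$ be its $\Z$-span. Conjugation by $J$ acts on $E$ as transposition, which is $\theta$. Conjugation by $g_Z$ is triangular in this basis, and a direct computation shows that
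$$\cL=g_Z^{-1}\cL_0\,g_Z\quad\text{has type }(s,t)=\big(\sqrt{y_1y_2},\ \sqrt{y_2/y_1}\big).$$

The square of each $x\in E$ is a scalar, and this defines a non-degenerate quadratic form on $E$. So $M_4(\R)$ is a quotient of the Clifford algebra of $E$. The antisymmetrized products give isomorphisms
$$\varphi_2:\wedge^2E\to\{x:x^*=-x\},\qquad\varphi_4:\wedge^4E\to E .$$
They are defined over $\Q$ and commute with conjugation by $G$. Moreover, $\varphi_2(B)^2-\varphi_4(B\wedge B)$ is a scalar for every $B$.

Let $\gamma\in S(\ell)$, and write $\gamma=a+v+\varphi_2(B)$ with $a=\frac14\tr\gamma$ and $v\in E$. From $\gamma\gamma^*=\gamma^*\gamma=\ell$ we obtain $(a+v)^2-\varphi_2(B)^2=\ell$. The component of this equation in $E$ is
$$av=\varphi_4(\Pf B).$$
So if $a\neq0$, the pair $(a,B)$ determines $\gamma$. There is an absolute integer $n_0\ge1$ such that, for all integral $\gamma$,
$$n_0a\in\Z,\qquad n_0B\in\wedge^2\cL_0,\qquad n_0\varphi_4^{-1}(v)\in\wedge^4\cL_0 .$$
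Therefore $\Pf(n_0B)\in n_0a\wedge^4\cL_0$.

Now let $\gamma$ be as in the proposition. Replacing $\gamma$ by $-\gamma$, we may assume that $a>0$. We have $|g_Z^{-1}\gamma g_Z|\ll R^3$, $|(g_Z^{-1}\gamma g_Z)^-|\ll R$ and $a\asymp R^3$. Let $B_Z\in\wedge^2\cL$ be the image of $n_0B$ under conjugation by $g_Z^{-1}$. Then $|B_Z^+|\ll R^3$ and $|B_Z^-|\ll R$, so the pair $(n_0a,B_Z)$ is counted in Proposition \ref{p:pfaffian}. \qed

\section{Bounds on sup-norms of Siegel cusp forms}

Throughout this section we put
$$R=k^{1/4}/\log k,\qquad\delta=R^{-2}=k^{-1/2}(\log k)^2,\qquad P=R^{3/r}.$$

\subsection{Siegel cusp forms and the Bergman kernel}
Let $\rho=\mathrm{Sym}^{k_1-k_2}\otimes\det^{k_2}$ with $k_1\ge k_2\ge5$. Let $\cB_\rho$ be an orthonormal Hecke eigenbasis of the space of cusp forms of weight $\rho$ for $\Gamma$. We write $\cB_k$ when $\rho=\det^k$. For $F\in\cB_\rho$ and $g=\mat ABCD\in G$, put
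$$\phi_F(g)=\rho(Ci+D)^{-1}F(g\langle i1_2\rangle),\qquad\omega(g)=2\big(A+D+i(C-B)\big)^{-1}.$$
For $F\in\cB_k$ we have $|\phi_F(g_Z)|=\Phi_F(Z)$.

If $\mathcal D\subset S(\ell)$ is a union of double cosets, we define $\lambda_F(\mathcal D)$ by
$$\sum_{\gamma\in\Gamma\backslash\mathcal D}\phi_F(\underline\gamma g)=\lambda_F(\mathcal D)\phi_F(g).$$
For squarefree $\ell$ we have $\lambda_F(S(\ell))=\ell^{3/2}\prod_{p\mid\ell}\lambda_F(p)$, and the $\lambda_F(p)$ are real. We use two known results.

The first is Weissauer's proof of the Ramanujan conjecture \cite[Theorem 3.3]{We1}, combined with the classification of the CAP forms of full level (see \cite{We2,Sch}). It says that each $F\in\cB_\rho$ satisfies one of the following:
\begin{itemize}
\item $|\lambda_F(p)|\le4$ for all $p$;
\item $k_1=k_2$, $F$ is a Saito--Kurokawa lift, and $|\lambda_F(p)-p^{1/2}-p^{-1/2}|\le2$ for all $p$.
\end{itemize}
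There are $O(k)$ lifts in $\cB_k$.

The second is Godement's formula for the reproducing kernel \cite{Go} (see also \cite[Section 7]{Zu}). After applying a Hecke operator and taking the trace on the diagonal, it reads
\begin{equation}\label{e:godement}
\sum_{F\in\cB_\rho}\lambda_F(\mathcal D)|\phi_F(g)|^2=c_\rho\sum_{\gamma\in\mathcal D}\tr\rho\big(\omega(g^{-1}\underline\gamma g)\big).
\end{equation}
Here $c_\rho>0$ depends only on $\rho$, and $c_\rho\asymp k^3$ for $\rho=\det^k$.

If $h\in K\diag(e^{x_1},e^{x_2},e^{-x_1},e^{-x_2})K$, then $\omega(h)$ has singular values $1/\cosh x_1$ and $1/\cosh x_2$, and $|h^-|^2=2\sinh^2x_1+2\sinh^2x_2$. Hence
$$|\det\omega(h)|^{k/2}\le\Xi(h):=\big(1+\tfrac12|h^-|^2\big)^{-k/4}.$$
Put
$$M(Y)=\Big(1+\frac{y_1}{\sqrt k}\Big)\Big(1+\sqrt{\frac{y_1y_2}k}\Big)\Big(1+\frac{y_2}{\sqrt k}\Big).$$

\begin{lemma}\label{l:bergman}
Let $Z$ be reduced with $y_2\ll k$, and write $h_\gamma=g_Z^{-1}\underline\gamma g_Z$.
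\begin{enumerate}
\item For $\ell\le k^4$, the sum of $\Xi(h_\gamma)$ over the $\gamma\in S(\ell)$ with $|h_\gamma^-|>\delta$ is $O(k^{-100})$.
\item We have $\sum_{\gamma\in\Gamma}\Xi(h_\gamma)\ll k^\eps M(Y)$. In particular, $\sum_{F\in\cB_k}\Phi_F(Z)^2\ll k^{3+\eps}M(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $g_Z^{\pm1}$ are bounded by a power of $k$. So for $x\ge1$ there are at most $(kx)^{O(1)}$ matrices $\gamma\in S(\ell)$ with $|h_\gamma^-|\le x$. Since $k\delta^2=(\log k)^4$, part (1) follows.

For (2), it remains to count the $\gamma\in\Gamma$ that move $Z$ by a distance $O(\delta)$. Let $U(\Z)$ be the group of integral matrices $\mat{1_2}{S}{0}{1_2}\mat{V}{0}{0}{{}^tV^{-1}}\in\Gamma$ with $V=\mat10j1$. The coordinates $y_1,y_2$ of $\gamma Z$ are comparable to those of $Z$, so some $U(\Z)$-translate of $\gamma Z$ is reduced. By Siegel's finiteness theorem, $\gamma$ lies in one of $O(1)$ cosets $U(\Z)\gamma_0$.

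Two such $\gamma$ in the same coset differ by an element of $U(\Z)$ that moves $Z$ by $O(\delta)$. For such an element we have $j\ll\delta\sqrt{y_2/y_1}\ll k^\eps$. Given $j$, the three entries of $S$ lie in intervals of lengths $O(\delta y_1)$, $O(\delta\sqrt{y_1y_2})$ and $O(\delta y_2)$. This gives $O(k^\eps M(Y))$ elements. The last assertion follows from \eqref{e:godement}.
\end{proof}

\subsection{Amplification}

\subsubsection{A kernel concentrated on matrices of large trace}
Let $n=\lceil(\log k)^2\rceil$. For $h\in G$ and $w=\omega(h)$, define
$$\Psi(h)=(\det w)^{k-2n}\Big(\frac{(1+\det w)\tr w}4\Big)^{2n}.$$

\begin{lemma}\label{l:kernel}
We have $\Psi(h)=\sum_\rho m_\rho\tr\rho(\omega(h))$, a finite sum over weights with $k_2\ge k-2n$, where all $m_\rho\ge0$ and $m_{\det^k}\gg n^{-2}$. Moreover, $|\Psi|\le\Xi$. If $|h^-|\le\delta$ and $|\tr h|\le2$, then $|\Psi(h)|\le(2/3)^{2n}$.
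\end{lemma}

\begin{proof}
As a function of $w$, $4^{2n}\Psi$ is the character of $\det^{k-2n}\otimes(1\oplus\det)^{\otimes2n}\otimes\mathrm{St}^{\otimes2n}$, where $\mathrm{St}$ is the standard representation of $\GL_2$. The only one-dimensional constituent of $\mathrm{St}^{\otimes2n}$ is $\det^n$, with multiplicity $\frac1{n+1}\binom{2n}n$. Hence
$$m_{\det^k}=\frac{4^{-2n}}{n+1}\binom{2n}n^2\gg n^{-2}.$$

The singular values of $w$ are at most 1, so $|\Psi(h)|\le|\det w|^{k/2}\le\Xi(h)$.

If $h\in K$, then $w$ is unitary and $\tr w=\det w\cdot\overline{\tr w}$. Therefore $|(1+\det w)\tr w|=|2\operatorname{Re}\tr w|=|\tr h|$. If $|h^-|\le\delta$, then $h$ is within $O(\delta)$ of $K$, and this identity holds up to an error $O(\delta)$. The last assertion follows.
\end{proof}

\subsubsection{Proof of Theorem \ref{t:amp}}
We may assume that $F\in\cB_k$. Choose a set $\cP$ of primes in $(P,2P]$, on which $\lambda_F$ has constant sign, such that
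$$\Big|\sum_{p\in\cP}\lambda_F(p)\Big|\ge\frac12\sum_{P<p\le2P}|\lambda_F(p)|.$$
For an eigenform $F'$ of any weight that occurs in Lemma \ref{l:kernel}, put $s_j(F')=\sum_{p\in\cP}\lambda_{F'}(p)^j$. Let $e_{2r}(F')$ be the elementary symmetric polynomial of degree $2r$ in the $\lambda_{F'}(p)$ with $p\in\cP$. We claim that, for a suitable constant $C_r>0$,
\begin{equation}\label{e:positive}
e_{2r}(F')+C_rP^r\gg s_1(F')^{2r}\ge0 .
\end{equation}
If $F'$ is not a lift, then $s_j\ll P\le P^{j/2}$ for $2\le j\le 2r$. So Newton's identities give
$$(2r)!\,e_{2r}=s_1^{2r}+O\Big(\sum_{i=0}^{2r-2}|s_1|^iP^{r-i/2}\Big),$$
and \eqref{e:positive} follows from Young's inequality. If $F'$ is a lift, then each $\lambda_{F'}(p)$ is positive and $\asymp P^{1/2}$. In that case $e_{2r}\gg s_1^{2r}$ if $|\cP|\ge2r$, while $e_{2r}=0$ and $s_1^{2r}\ll P^r$ otherwise. This proves the claim.

Multiply \eqref{e:positive} by $m_\rho c_\rho^{-1}|\phi_{F'}(g_Z)|^2$, and sum over $\rho$ and $F'\in\cB_\rho$. We evaluate the left side by \eqref{e:godement}, and on the right side we keep only the term $F'=F$. With $h_\gamma=g_Z^{-1}\underline\gamma g_Z$, this gives
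$$\frac{\Phi_F(Z)^2s_1(F)^{2r}}{n^2k^3}\ll P^r\sum_{\gamma\in\Gamma}|\Psi(h_\gamma)|+\sum_\ell\ell^{-3/2}\sum_{\gamma\in S(\ell)}|\Psi(h_\gamma)|,$$
where $\ell$ runs over the products of $2r$ distinct primes of $\cP$. Note that $P^r=R^3$ and $\ell\asymp R^6$.

Our assumption on $Z$ implies that $\det Y\le(R/\log R)^2$ and $M(Y)\ll1$. So the first term on the right is $O(k^\eps R^3)$ by Lemma \ref{l:bergman}. In the second term, the $\gamma$ with $|h_\gamma^-|>\delta$ are negligible by Lemma \ref{l:bergman}. Among the other $\gamma$, of which there are $k^{O(1)}$, those with $|\tr\underline\gamma|\le2$ are negligible by Lemma \ref{l:kernel}. By Proposition \ref{p:matrices}, the rest contribute $O(R^{-9}R^{12+\eps})$. Dividing by $P^{2r}=R^6$, we obtain
$$\Phi_F(Z)^2\big(s_1(F)/P\big)^{2r}\ll k^{3+\eps}R^{-3}\ll k^{9/4+\eps}. \qed$$

\subsection{Preparatory lemmas}

\subsubsection{The Fourier expansion}
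We truncate the Fourier expansion as in \cite{Blomer,CMS}. For $F\in\cB_k$, put
$$b_F(T)=\Big(\frac k{4\pi e}\Big)^k\frac{|a(F,T)|}{(\det T)^{k/2}},\qquad W(T,Y)=\prod_{i=1}^2(\xi_ie^{1-\xi_i})^{k/2}\le1,$$
where $\xi_1,\xi_2$ are the eigenvalues of $\frac{4\pi}kTY$. The $T$-th term in the Fourier expansion of $(\det Y)^{k/2}F(Z)$ has absolute value $b_F(T)W(T,Y)$. So Parseval's identity gives
\begin{equation}\label{e:parseval}
\sum_Tb_F(T)^2W(T,Y)^2=\int_{X\bmod1}\Phi_F(X+iY)^2\,dX .
\end{equation}
Let $\cT(Y)$ be the set of $T$ with $|\xi_1-1|\le\delta$ and $|\xi_2-1|\le\delta$, and put
$$N(Y)=\Big(1+\frac{\sqrt k}{y_1}\Big)\Big(1+\sqrt{\frac k{y_1y_2}}\Big)\Big(1+\frac{\sqrt k}{y_2}\Big).$$

\begin{lemma}\label{l:fourier}
Let $F\in\cB_k$ and let $Z$ be reduced. Then
$$\Phi_F(Z)\le\sum_{T\in\cT(Y)}b_F(T)+O(k^{-90}).$$
The set $\cT(Y)$ is empty unless $y_2\ll k$, and it has $O(k^\eps N(Y))$ elements. Each $T\in\cT(Y)$ is comparable to $\diag(k/y_1,k/y_2)$ as a quadratic form, and its off-diagonal entry is $O(k^{1+\eps}/y_2)$.
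\end{lemma}

\begin{proof}
Taking $Y=\frac k{4\pi}T^{-1}$ in \eqref{e:parseval} shows that $b_F(T)\le\|\Phi_F\|_\infty$, which is $O(k^3)$ by \cite{DK}. For $T\notin\cT(Y)$ we have $W(T,Y)\le\exp(-c(\log k)^4)$ with $c>0$ absolute. If $\xi_1+\xi_2$ exceeds a suitable constant, we also have $W(T,Y)\le\exp(-k(\xi_1+\xi_2)/4)$. Only $O(x^3)$ matrices $T$ have $\tr(TY)\le x$, so the first assertion follows.

Put $T_Y=\frac k{4\pi}Y^{-1}$. It is comparable to $\diag(k/y_1,k/y_2)$, and its off-diagonal entry is $O(k/y_2)$. For $T\in\cT(Y)$ we have $-\delta T_Y\le T-T_Y\le\delta T_Y$. So $T$ is comparable to $T_Y$, and the entries of $T-T_Y$ are $O(\delta k/y_1)$, $O(\delta k/\sqrt{y_1y_2})$ and $O(\delta k/y_2)$. Since $T_{22}\ge1$, we must have $y_2\ll k$. The remaining assertions follow, using $\delta\sqrt{y_2/y_1}\ll k^\eps$.
\end{proof}

\subsubsection{Estimates on average}
We note that for reduced $Z$ with $y_2\ll k$,
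\begin{equation}\label{e:M}
\frac{M(Y)}{y_1y_2^2}\ll\frac1{y_1y_2^2}+\frac1k .
\end{equation}
Indeed, $M(Y)\ll1$ if $y_2\le\sqrt k$. Otherwise the first two factors of $M(Y)$ are $O(\sqrt{y_1})$, so that $M(Y)\ll y_1y_2/\sqrt k$.

\begin{lemma}\label{l:cusp}
For $\Delta\ge1$ we have
$$\sum_{F\in\cB_k}\ \sup_{Z\in\cF,\ \det Y\ge\Delta}\Phi_F(Z)^2\ll k^{6+\eps}(\Delta^{-3/2}+k^{-1}).$$
\end{lemma}

\begin{proof}
By Lemma \ref{l:fourier}, it is enough to treat one of $O((\log k)^2)$ dyadic regions $\Omega\subset\cF$ on which $y_1\asymp Y_1$ and $y_2\asymp Y_2\ll k$. Let $M$ and $N$ be the values of $M(Y)$ and $N(Y)$ at $\diag(Y_1,Y_2)$. Let $\mathcal U$ be the union of the sets $\cT(Y)$ for $Z\in\Omega$. By Cauchy--Schwarz,
$$\sup_\Omega\Phi_F^2\ll k^\eps N\sum_{T\in\mathcal U}b_F(T)^2+k^{-180}.$$

Cut the lattice of half-integral matrices into boxes that contain $1+\lfloor\sqrt k/Y_1\rfloor$, $1+\lfloor\sqrt{k/Y_1Y_2}\rfloor$ and $1+\lfloor\sqrt k/Y_2\rfloor$ consecutive values of $T_{11}$, $2T_{12}$ and $T_{22}$ respectively. These three numbers are $O(k/Y_1)$, $O(k/Y_2)$ and $O(k/Y_2)$. So by Lemma \ref{l:fourier}, the set $\mathcal U$ meets $O(k^{3+\eps}/(Y_1Y_2^2N))$ boxes.

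In each such box choose $T_0\in\mathcal U$, and put $Y_0=\frac k{4\pi}T_0^{-1}$. Then $Y_0$ is comparable to $\diag(Y_1,Y_2)$. For every $T$ in the box, the eigenvalues of $\frac{4\pi}kTY_0$ are $1+O(k^{-1/2})$, so $W(T,Y_0)\gg1$. Every point $X+iY_0$ has a reduced $U(\Z)$-translate with the same $y_1,y_2$. Hence \eqref{e:parseval} and Lemma \ref{l:bergman} show that the sum of $b_F(T)^2$ over $F\in\cB_k$ and $T$ in the box is $O(k^{3+\eps}M)$. We conclude that
$$\sum_{F\in\cB_k}\sup_\Omega\Phi_F^2\ll\frac{k^{6+\eps}M}{Y_1Y_2^2}.$$
The lemma follows from \eqref{e:M}, because $y_1y_2^2\gg(\det Y)^{3/2}$.
\end{proof}

\begin{lemma}\label{l:variance}
Let $r$ be a sufficiently large absolute constant. Then all but $O(k^{3+\eps}/P)$ forms $F\in\cB_k$ satisfy $\sum_{P<p\le2P}|\lambda_F(p)|\gg P/\log P$.
\end{lemma}

\begin{proof}
Let $\cF_P=\{Z\in\cF:y_2\le P\}$, and put $\nu_F=\int_{\cF_P}\Phi_F^2\,(\det Y)^{-3}dX\,dY\le1$. A dyadic region as in the last proof has invariant volume $O(1/(Y_1Y_2^2))$. By Lemma \ref{l:bergman}, \eqref{e:M} and Lemma \ref{l:fourier}, we have $\sum_F(1-\nu_F)\ll k^{3+\eps}/P$. So we may discard the forms with $\nu_F<1/2$.

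Put $\vartheta_F(p)=\lambda_F(p)^2-p^{-3}\#(\Gamma\backslash S(p))$. The subtracted term lies between 1 and 2. It is the contribution of the double coset $p\Gamma$ to the square of the Hecke operator $p^{-3/2}S(p)$. So for distinct primes $p,p'\in(P,2P]$, the product $\vartheta_F(p)\vartheta_F(p')$ is a linear combination, with bounded coefficients independent of $F$, of the $\lambda_F(\mathcal D)$ for the double cosets $\mathcal D\subset S(p^2p'^2)$ other than $pp'\Gamma$. By \eqref{e:godement} and Lemma \ref{l:bergman}(1),
\begin{equation}\label{e:offdiag}
\sum_{F\in\cB_k}\nu_F\vartheta_F(p)\vartheta_F(p')\ll1+k^3\sum_\gamma\operatorname{vol}\{Z\in\cF_P:|(g_Z^{-1}\underline\gamma g_Z)^-|\le\delta\},
\end{equation}
where $\gamma$ runs over the non-scalar matrices in $S(p^2p'^2)$.

On $\cF_P$ the entries of $g_Z^{\pm1}$ are at most $P^{O(1)}$, so only $P^{O(1)}$ matrices $\gamma$ contribute. Put $J_Z=(\det Y)g_ZJg_Z^{-1}$. Its entries are integral polynomials of degree at most 3 in the entries of $X$ and $Y$. On the set in \eqref{e:offdiag} we have $|\gamma J_Z-J_Z\gamma|\le P^{O(1)}\delta$. The matrices $J_Z$ span the Lie algebra of $G$, which commutes only with scalars. So some entry of $\gamma J_Z-J_Z\gamma$ is a non-zero integral polynomial of degree at most 3.

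The Remez inequality \cite{BG} states that a polynomial $f$ of degree at most 3 satisfies $|f|\le\tau\sup|f|$ on at most a proportion $O(\tau^{1/3})$ of a cube in $\R^6$. Apply it to a cube of side $O(P)$ that contains $\cF_P$ and the unit cube, on which $\sup|f|\gg1$. It follows that each volume in \eqref{e:offdiag} is at most $P^{O(1)}\delta^{1/3}$. If $r$ is large enough, \eqref{e:offdiag} is therefore $O(k^3/P)$.

For the terms with $p=p'$, we use $\vartheta_F(p)\ll1$ for non-lifts and $\vartheta_F(p)\ll P$ for the $O(k)$ lifts. Altogether,
$$\sum_{F\in\cB_k}\nu_F\Big(\sum_{P<p\le2P}\vartheta_F(p)\Big)^2\ll k^3P .$$
By Chebyshev's inequality, the mean of $\lambda_F(p)^2$ over the primes in $(P,2P]$ is at least $1/2$ for all but $O(k^{3+\eps}/P)$ of the remaining forms. For non-lifts the lemma now follows from $|\lambda_F(p)|\le4$, and for lifts it is clear.
\end{proof}

\subsection{Proofs of the main theorems}

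\begin{proof}[Proof of Theorem \ref{t:GRH}]
We may assume that $F\in\cB_k$. By \eqref{e:CMS} and Stirling's formula, $b_F(T)\ll k^{3/4+\eps}(\det T)^{-1/2+\eps}$. For $T\in\cT(Y)$ we have $\det T\asymp k^2/\det Y$. Moreover, for reduced $Z$ with $y_2\ll k$,
$$(\det Y)^{1/2}N(Y)\ll\big(\sqrt{y_1y_2}+\sqrt k\big)\Big(1+\frac{\sqrt k}{y_1}+\frac k{y_1y_2}\Big)\ll k+\frac{k^{3/2}}{\det Y}.$$
So Lemma \ref{l:fourier} gives, for all $Z\in\cF$,
\begin{equation}\label{e:GRHcusp}
\Phi_F(Z)\ll k^\eps\Big(k^{3/4}+\frac{k^{5/4}}{\det Y}\Big).
\end{equation}
This proves the theorem when $\det Y>k^{1/2}(\log k)^{-4}$.

In the remaining range we take $r=1$, so that $P=k^{3/4}(\log k)^{-3}$. By \cite{PSS}, the spinor $L$-function of $F$ is that of a self-dual cuspidal representation $\Pi$ of $\GL_4$. The function $L(s,\Pi\times\Pi)$ has a simple pole at $s=1$ and analytic conductor $k^{O(1)}$, and it satisfies the Ramanujan conjecture. Under GRH, the prime number theorem \cite[Theorem 5.15]{IK} gives
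$$\sum_{P<p\le2P}\lambda_F(p)^2\log p=P+O\big(P^{1/2}(\log k)^2\big).$$
Since $|\lambda_F(p)|\le4$, we obtain $\sum_{P<p\le2P}|\lambda_F(p)|\gg P/\log P$. Theorem \ref{t:amp} now yields $\Phi_F(Z)\ll k^{9/8+\eps}$. Together with \eqref{e:GRHcusp}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:almostall}]
Fix $\eps>0$, fix $r$ as in Lemma \ref{l:variance}, and put $\Delta=k^{1/2}(\log k)^{-4}$. By that lemma and Theorem \ref{t:amp}, all but $O(k^{3-1/(2r)})$ forms $F\in\cB_k$ satisfy $\Phi_F(Z)\le k^{9/8+\eps}$ for all $Z\in\cF$ with $\det Y\le\Delta$. By Lemma \ref{l:cusp},
$$\sum_{F\in\cB_k}\ \sup_{Z\in\cF,\ \det Y\ge\Delta}\Phi_F(Z)^2\ll k^{3+\frac94+\eps}.$$
So the supremum exceeds $k^{9/4+2\eps}$ for at most $O(k^{3-\eps})$ forms. The theorem follows with $\eta=\min\{\eps,1/(2r)\}$.
\end{proof}

\end{document}
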